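\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathbf K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Ap\'ery-like approximations to Euler's constant]
{On the rate of convergence of Ap\'ery-like approximations to Euler's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known approximations to Euler's constant $\gamma$ generated by linear recurrences
with polynomial coefficients converge sub-exponentially at best. We show that this is
forced by the method. For a wide class of integrals and hypergeometric-type sums, we prove
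that growth bounds survive a full rotation of the exponent. It follows that no positive
integral of Beukers type, evaluated by the rules of calculus, gives geometrically convergent
approximations to $\gamma$: for a recurrence of order $r$, the error exceeds
$\exp(-Cn^{1-1/r})$ infinitely often. The same holds for the Euler--Gompertz constant and
for $\Gamma(a)$, $a\in\Q\setminus\Z$. We also obtain an obstruction to continued fractions
with polynomial elements, and we determine all real numbers that have geometrically
convergent approximations from arbitrary recurrences.
\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's proof \cite{ap} of the irrationality of $\zeta(3)$, in the form given to it by
Beukers \cite{be} in 1979, rests on the identity
$$
\int_{[0,1]^3}\left(\frac{x(1-x)y(1-y)z(1-z)}{1-(1-xy)z}\right)^n
\frac{dx\,dy\,dz}{1-(1-xy)z}=2(u_n\zeta(3)-v_n).
$$
The integral is $O((\sqrt2-1)^{4n})$, while the integers $u_n$ grow like $(\sqrt2+1)^{4n}$.
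Thus $v_n/u_n$ tends to $\zeta(3)$ geometrically. This speed pays for the denominators of
$v_n$, which are at most $e^{3n+o(n)}$.

A similar construction for Euler's constant $\gamma$ has been sought for twenty years.
In 2007, Aptekarev and his collaborators (see \cite{apt}) found a third-order recurrence
whose solutions approximate $\gamma$ with error of order $e^{-2\sqrt{2n}}$. After a change
of variable in the double integral recalled in \cite{hp}, their linear form is
\begin{equation}\label{apt}
\int_0^\infty\!\!\int_0^1\left(\frac{x(x-1)^2y(1-y)}{1-y+xy}\right)^n
\frac{(x-1)e^{-x}}{1-y+xy}\,dy\,dx .
\end{equation}
In 2009, Rivoal \cite{ri} approximated $\gamma+\log x$ by another third-order recurrence.
For $x=1$ his error is at most $\exp(-(9/2+o(1))n^{2/3})$.

In 2010, Kh.~and T.~Hessami Pilehrood \cite{hp} gave a general construction of linear forms
in $1$ and $\gamma$ from products of gamma functions. With $H_k=1+\frac12+\dots+\frac1k$,
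their main example is
\begin{equation}\label{hp}
q_n=\sum_{k=0}^n\binom nk^2k!,\qquad
p_n=\sum_{k=0}^n\binom nk^2k!\,(2H_{n-k}-H_k),
\end{equation}
for which $p_n/q_n-\gamma\sim2\pi e^{-4\sqrt n}$. It yields a continued fraction for $\gamma$.
The recurrence for $p_n$ is inhomogeneous, and the elements of the fraction are not
polynomials in $n$. With $\binom nk^a$ in place of $\binom nk^2$, the same authors \cite{hp2}
obtained the error bound $\exp(-c_an^{1-1/a})$ for every $a\ge2$. Further approximations are
due to Wolfs and Van Assche \cite{wv}. Recently Kalisch et al.\ \cite{ka} built an infinite
family of recurrences for $\gamma$ and reported that, numerically, their convergence is
again insufficient.

Meanwhile, the algebraic independence of $\pi,\zeta(3),\zeta(5),\dots$ has been announced
\cite{oai}, while the irrationality of $\gamma$ is still listed as open \cite{fb}. One would
like to know whether a better choice of integral or sum can give geometric convergence.

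In this paper we show that it cannot, under two hypotheses on how the linear forms are
evaluated and estimated. The idea is to replace the factor $e^{-f}$ in the integral by
$e^{-\lambda f}$ and let $\lambda$ go once around the origin. This turns $p_n-\gamma q_n$ into
$p_n-(\gamma+2\pi i)q_n$. Our main result, Theorem~\ref{t1}, says that it does not increase
the growth rate. Hence $q_n$ is as small as the linear form, up to a factor $e^{o(n)}$.
We deduce that the coefficient of $\gamma$ vanishes in exponentially small integer forms
(Corollary~\ref{c1}), and that the exponent in the error is at most $1-1/r$ for a recurrence
of order $r$ (Theorem~\ref{t2}). Theorem~\ref{t3} concerns continued fractions. Finally,
Theorem~\ref{t4} treats recurrences of arbitrary origin.

We do not prove that $\gamma$ is irrational. As explained in Section~5, neither hypothesis
can be dropped without proving this. Determinants of growing size are also outside our
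scope.

The tools are classical. The Laplace transform of a Fuchsian equation has no singularities
apart from $0$ and $\infty$, a fact central to Andr\'e's theory of $E$-operators \cite{an}.
The monodromy that we use appears in the theory of exponential motives of Fres\'an and
Jossen \cite{fj}. Its application to rates of approximation seems to be new.

\section{Exponential integrals and hypergeometric-type sums}

Let $X$ be a smooth affine complex variety of dimension $d$, and let $f$ be a regular function
on $X$. Let $(\E,\nabla)$ be an algebraic vector bundle on $X$ with an integrable connection
having regular singularities. Its role is to allow powers and logarithms in the integrand.
Write $\Omega^k(\E)$ for the algebraic $k$-forms with coefficients in $\E$.

A \emph{period map} is a $\C$-linear map $\Lambda$ from $\Omega^d(\E)$ to the germs of
holomorphic functions at $\lambda=1$ such that
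\begin{equation}\label{rules}
\Lambda(\nabla\eta)=\lambda\,\Lambda(df\wedge\eta),\qquad
\frac{d}{d\lambda}\Lambda(\omega)=-\Lambda(f\omega)
\end{equation}
for all $\eta\in\Omega^{d-1}(\E)$ and $\omega\in\Omega^d(\E)$. The model is
$\Lambda(\omega)=\int_\sigma\omega e^{-\lambda f}$, where $\sigma$ is a cycle along which the
integrand decays rapidly. We call a sequence of germs \emph{admissible} if it has the form
$$
I_n(\lambda)=\Lambda(\varphi^n\omega),\qquad n=0,1,2,\dots,
$$
with $\varphi$ a regular function on $X$.

If $I_n$ is admissible, so is $I_{bn+e}$ for integers $b\ge1$, $e\ge0$. Products of admissible
sequences are admissible: take $X\times X'$, $f+f'$ and $\Lambda\otimes\Lambda'$. So are sums,
since we may let $X$ be a disjoint union, with $d$ depending on the component. Taking
$X=\C^*$, $f=x$, $\varphi=x^{\pm1}$ and
$\Lambda(x^{k+1/2}dx/x)=\Gamma(k+\frac12)\lambda^{-k-1/2}$, we see that
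\begin{equation}\label{gam}
\Gamma(\tfrac12+n)\,\lambda^{-n-1/2}\qquad\text{and}\qquad
\Gamma(\tfrac12-n)\,\lambda^{n-1/2}
\end{equation}
are admissible. The next two propositions show that the usual constructions are included.

\begin{proposition}\label{p1}
Let $\Delta\subset\mathbb R^d$ be an open semialgebraic set. Let $f$ be a real polynomial such
that $f\ge0$ on $\Delta$ and $f(x)\to\infty$ as $|x|\to\infty$ in $\Delta$. Let $h_1,\dots,h_l$
be real polynomials, positive on $\Delta$, and let
$$
\varphi\in\C[x,h_1^{-1},\dots,h_l^{-1}],\qquad
g=P\prod_ih_i^{\alpha_i}(\log h_i)^{k_i},
$$
where $P\in\C[x]$, $\alpha_i\in\C$ and $k_i\in\Z_{\ge0}$. If the integrals
$$
I_n(\lambda)=\int_\Delta\varphi^ng\,e^{-\lambda f}\,dx
$$
converge absolutely for all $n\ge0$ and $\lambda>0$, they form an admissible sequence.
\end{proposition}

We call these integrals \emph{of Beukers type}. The integral (\ref{apt}) is an example.

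\begin{proof}
Take a real polynomial $h_0\ne0$ vanishing on the boundary of $\Delta$. Put
$h=(h_0h_1\cdots h_l)^2$ and $X=\{h\ne0\}$. Let $\E_0$ be the free module on the symbols
$\prod h_i^{\alpha_i}(\log h_i)^{j_i}$, $0\le j_i\le k_i$, with its natural connection
$\nabla_0$. For a section $m$ of $\E_0$, the integral
$$
Z(m)=\int_\Delta m\,h^{\eps}e^{-\lambda f}\,dx
$$
converges when $\operatorname{Re}\lambda>0$ and $\operatorname{Re}\eps$ is large, because $f$
grows on $\Delta$ at least like a positive power of $|x|$. For large $\operatorname{Re}\eps$,
integration by parts produces no boundary terms. By Bernstein's functional equation
\cite{ber}, $Z(m)$ extends meromorphically to all $\eps$ and stays holomorphic in $\lambda$.
Its pole order at $\eps=0$ is at most $N$, the largest degree of the Bernstein polynomials
of the finitely many generators. This bound does not depend on $m$.

Put $\E=\E_0\otimes\C[\eps]/(\eps^{N+1})$ and $\nabla=\nabla_0+\eps\,dh/h$. This connection
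is regular, being a successive extension of rank one connections with logarithmic poles.
Define $\Lambda(\eps^jm\,dx)$ as the constant term of $\eps^jZ(m)$ at $\eps=0$. Then
(\ref{rules}) follows by analytic continuation in $\eps$. For $m=\varphi^ng$, the integral
$Z(m)$ converges for $\operatorname{Re}\eps\ge0$ and tends to $I_n(\lambda)$ as
$\eps\to0^+$. Hence $\Lambda(\varphi^ng\,dx)=I_n(\lambda)$.
\end{proof}

Now consider the general construction of \cite[Proposition 3]{hp}, with a linear range of
summation. Let $M\ge1$ and $a_j,b_j,c_j,d_j$ be integers such that $a_jn+b_jt\ge0$ and
$c_jn+d_jt\ge0$ for $0\le t\le Mn$. Put $A=\sum a_j-\sum c_j$, $B=\sum b_j-\sum d_j$, and
$$
F(n,t;\lambda)=\frac{\prod_{j=1}^l\Gamma(a_jn+b_jt+1)}{\prod_{j=1}^{l'}\Gamma(c_jn+d_jt+1)}\,
\lambda^{-An-Bt}.
$$

\begin{proposition}\label{p2}
The sums $F_n(\lambda)=\sum_{k=0}^{Mn}\frac{\partial F}{\partial t}(n,k;\lambda)$ form an
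admissible sequence, and
\begin{equation}\label{family}
F_n(\lambda)=p_n(\lambda)-(\gamma+\log\lambda)\,q_n(\lambda)
\end{equation}
with $p_n,q_n\in\Q[\lambda,\lambda^{-1}]$ and $q_n(\lambda)=B\sum_kF(n,k;\lambda)$.
\end{proposition}

\begin{proof}
Formula (\ref{family}) follows from $\Gamma'(k+1)=k!\,(H_k-\gamma)$.

On a torus with coordinates $x_1,\dots,x_d$, take $f=\sum x_i$ and
$\omega_0=\bigwedge dx_i/x_i$. Let $\E$ be the trivial bundle with fibre
$\C[\eps_1,\dots,\eps_d]/(\eps_1^3,\dots,\eps_d^3)$ and connection form
$\sum\eps_i\,dx_i/x_i$. Let $\Theta$ be a linear combination of Laurent coefficients of
degree at most $1$ in each $\eps_i$. Since $\Gamma$ has only simple poles, the formula
$$
\Lambda(\eps^\kappa x^m\omega_0)=
\Theta\Bigl(\eps^\kappa\prod_i\Gamma(m_i+\eps_i)\lambda^{-m_i-\eps_i}\Bigr),\qquad m\in\Z^d,
$$
is well defined. It satisfies (\ref{rules}) because $\Gamma(z+1)=z\Gamma(z)$. With $d=1$ and
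$\Theta$ the residue, we find that $\lambda^{Mn}/(Mn)!$ and the constant sequences
$\lambda^k$, $k\ge0$, are admissible.

Now use coordinates $x_1,\dots,x_l,y_1,\dots,y_{l'},w_1,w_2$. Let $\Theta$ multiply a series
by $\sin(\pi\eps_i)/\pi$ for each $y$-coordinate and then take $\sum\beta_i[\eps_i]$. Here
$[\eps_i]$ is the coefficient of the monomial $\eps_i$, and $\beta_i$ equals $b_j$, $-d_j$, $0$
for $x_j$, $y_j$, $w_j$, respectively. Put
$$
u=\prod x_j^{a_j}\prod(-y_j)^{-c_j},\qquad v=\prod x_j^{b_j}\prod(-y_j)^{-d_j},
$$
$\varphi=u(w_1+w_2v)^M$ and $\omega=x_1\cdots x_lw_1w_2\,\omega_0$. By the reflection formula,
$$
\Gamma(-k+\eps)\frac{\sin\pi\eps}{\pi}=\frac{(-1)^k}{\Gamma(k+1-\eps)}.
$$
So the monomial $u^nv^kx_1\cdots x_l$ contributes
$\lambda^{-l}\frac{\partial F}{\partial t}(n,k;\lambda)$. The variables $w_1,w_2$ contribute
$\binom{Mn}{k}k!\,(Mn-k)!\,\lambda^{-Mn-2}$. Hence
$\Lambda(\varphi^n\omega)=(Mn)!\,\lambda^{-Mn-l-2}F_n(\lambda)$, and it remains to multiply by
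the admissible sequence $\lambda^{Mn+l+2}/(Mn)!$.
\end{proof}

\section{Differential equations in the parameter $\lambda$}

In the following lemma, $X$, $\E$ and $f$ are defined over a field $K$, which is either $\C$
or a field of rational functions in one variable over $\C$. The operator
$\partial=d/d\lambda-f$ acts on
$$
\mathcal N=\Omega^d(\E)[\lambda]\big/(\nabla-\lambda\,df\wedge)\,\Omega^{d-1}(\E)[\lambda].
$$

\begin{lemma}\label{l1}
Every element of $\mathcal N$ is annihilated by an operator
$$
\lambda^m\partial^\mu+\sum_{j<\mu}b_j(\lambda)\partial^j,\qquad b_j\in K[\lambda].
$$
\end{lemma}

\begin{proof}
Put $t=-\partial$ and $\partial_t=\lambda$, so that $[\partial_t,t]=1$. Then $\mathcal N$ is
the Gauss--Manin module $H^0f_+\E$ on the affine $t$-line. By the regularity theorem, the
direct image of a regular holonomic algebraic $D$-module under any morphism of smooth
varieties is regular holonomic, regularity at infinity included \cite[Theorem 6.1.5]{htt}.
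The theorem applies over the algebraic closure of $K$, which is isomorphic to $\C$. For
fixed $m$ and $\mu$, our assertion is the solvability of a linear system over $K$, so it
descends to $K$.

Let $v\in\mathcal N$. Its image in $K(t)\otimes_{K[t]}\mathcal N$ is annihilated by a Fuchsian
operator. Multiplying this operator on the left by a polynomial, we get an operator
$\sum_{i\le m}a_i(t)\partial_t^i$ with $a_m\ne0$ that annihilates $v$ itself. Fuchs' condition
at infinity reads $\deg a_i\le\mu-(m-i)$, where $\mu=\deg a_m$. Therefore the only term of
degree $\mu$ in $t$ is a constant multiple of $t^\mu\partial_t^m=(-\partial)^\mu\lambda^m$.
Moving the powers of $\lambda$ to the left gives the required form.
\end{proof}

By (\ref{rules}), the $\C[\lambda]$-linear extension of a period map factors through
$\mathcal N$ and carries $\partial$ to $d/d\lambda$. So Lemma~\ref{l1} with $K=\C$ shows that
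every $\Lambda(\omega)$ continues holomorphically to the Riemann surface $\mathbb L$ of
$\log\lambda$. We need two versions of this fact that are uniform in $n$.

\begin{lemma}\label{l2}
Let $I_n$ be admissible.

{\rm(a)} The formal series $U(z,\lambda)=\sum_{n\ge0}I_n(\lambda)z^n$ satisfies an equation
\begin{equation}\label{ode}
c(z)\lambda^m\frac{\partial^\mu U}{\partial\lambda^\mu}
+\sum_{j<\mu}b_j(z,\lambda)\frac{\partial^jU}{\partial\lambda^j}=0
\end{equation}
with polynomials $b_j$ and $c\ne0$.

{\rm(b)} For all large $n$, the function $I_n$ satisfies a linear differential equation over
$\C(\lambda)$ whose order is independent of $n$ and which has no singular point in $\C^*$.
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{l1} with $K=\C(z)$ to the open subset $z\varphi\ne1$ of $X_K$ and the form
$\omega/(1-z\varphi)$. Forms on this subset expand into formal Laurent series in $z$ with
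coefficients in $\Omega^k(\E)$. The expansion commutes with $\nabla$, with $df\wedge$ and with
multiplication by $f$. We apply $\Lambda$ to each coefficient and clear denominators in $z$.

(b) Apply Lemma~\ref{l1} with $K=\C(\nu)$ to the open subset $\varphi\ne0$, the regular
connection $\nabla_\nu=\nabla+\nu\,d\varphi/\varphi$ and the form $\omega$. We obtain an
identity $L\omega=(\nabla_\nu-\lambda\,df\wedge)\eta$, with $L$ as in the lemma. For large $n$
we may put $\nu=n$ and multiply by $\varphi^n$. Then $\varphi^n\eta$ is regular on $X$, and
$\varphi^n\nabla_n\eta=\nabla(\varphi^n\eta)$. It remains to apply $\Lambda$.
\end{proof}

\section{Growth of linear forms under monodromy}

For $s\in\Q$, a sequence of numbers $u_n$ and an admissible sequence $I_n$, put
$$
\rho_s(u_n)=\limsup_{n\to\infty}\left|\frac{u_n}{n!^s}\right|^{1/n},\qquad
\rho_s^*(I)=\sup_{j\ge0}\rho_s\bigl(I_n^{(j)}(1)\bigr).
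$$
Taking the $j$th derivative only inserts the factor $(-f)^j$ into the integrand. Estimates by
absolute values do not notice this factor.

\begin{lemma}\label{l3}
For an integral of Beukers type, put $J_n=\int_\Delta|\varphi^ng|e^{-f}dx$. Then
$\rho_s^*(I)\le\rho_s(J_n)$ for all $s$.
\end{lemma}

\begin{proof}
H\"older's inequality and the bound $f^p\le2^pp!\,e^{f/2}$ give, for fixed $j$,
$$
|I_n^{(j)}(1)|\le J_{n+1}^{n/(n+1)}
\left(\int_\Delta f^{j(n+1)}|g|e^{-f}dx\right)^{1/(n+1)}=O(n^j)\,J_{n+1}^{n/(n+1)}.
$$
Since $(n+1)!^{1/(n+1)}\sim n!^{1/n}$, the assertion follows.
\end{proof}

\begin{theorem}\label{t1}
For every admissible sequence $I_n$, every $s\in\Q$ and every $\lambda\in\mathbb L$,
$$
\rho_s(I_n(\lambda))\le|\lambda|^{-s}\rho_s^*(I).
$$
\end{theorem}

\begin{proof}
We may assume that $R=\rho_s^*(I)$ is finite.

First let $s=0$. All the series $U_j(z)=\sum_nI_n^{(j)}(1)z^n$, $j\ge0$, converge for
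$|z|<1/R$. If $\mu=0$ in (\ref{ode}), then $U=0$, so let $\mu\ge1$. Choose $0<\tau<1/R$ such
that $c(z)\ne0$ on the circle $|z|=\tau$. Let $\mathcal A$ be a thin annulus around this
circle, contained in $|z|<1/R$, on which $c(z)\ne0$.

For $z\in\mathcal A$, equation (\ref{ode}) is a linear differential equation without singular
points on the simply connected surface $\mathbb L$. Hence it has a solution $W(z,\lambda)$,
holomorphic on $\mathcal A\times\mathbb L$, such that
\begin{equation}\label{init}
\frac{\partial^jW}{\partial\lambda^j}(z,1)=U_j(z)
\end{equation}
for $j<\mu$. Differentiating (\ref{ode}) $k$ times at $\lambda=1$ expresses $c(z)U_{\mu+k}$ as
a combination of $U_0,\dots,U_{\mu+k-1}$ with coefficients in $\C[z]$. The derivatives of $W$
satisfy the same relation. By induction, (\ref{init}) holds for all $j\ge0$.

It follows that the two sides of
$$
I_n(\lambda)=\frac1{2\pi i}\oint_{|z|=\tau}W(z,\lambda)\frac{dz}{z^{n+1}}
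$$
have the same Taylor series at $\lambda=1$. Both are holomorphic on $\mathbb L$, so they agree
everywhere. Thus $I_n(\lambda)=O(\tau^{-n})$ for each $\lambda$. Letting $\tau$ tend to $1/R$
proves the case $s=0$.

Now let $s=a/b\ne0$ with $b>0$, and fix $e\in\{0,\dots,b-1\}$. Let $G_n$ be the first sequence
in (\ref{gam}) if $a<0$, and the second if $a>0$. Then
$\widetilde I_n=I_{bn+e}\,G_n^{|a|}$ is admissible. By Stirling's formula,
$$
|G_n(\lambda)|^{|a|}=n!^{-a}|\lambda|^{an}e^{o(n)},\qquad
(bn+e)!^s=n!^ab^{an}e^{o(n)}.
$$
Each derivative of $G_n^{|a|}$ at $\lambda=1$ is $G_n(1)^{|a|}$ times a polynomial in $n$.
Therefore $\rho_0^*(\widetilde I)\le b^aR^b$. By the first part,
$\rho_0(\widetilde I_n(\lambda))\le b^aR^b$, that is,
$$
\limsup_{n\to\infty}\left|\frac{I_{bn+e}(\lambda)}{(bn+e)!^s}\right|^{1/n}
\le|\lambda|^{-a}R^b .
$$
This holds for each $e$, and the theorem is proved.
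\end{proof}

For a function $\xi(\lambda)=\Lambda(\omega)$, define its \emph{variation} by
$$
\var\xi=\xi(e^{2\pi i})-\xi(1),
$$
where $e^{2\pi i}\in\mathbb L$ is reached from $1$ after one positive turn. An ordinary
period, such as $\pi$, $\log2$ or $\zeta(3)$, corresponds to $f=0$ and has variation zero. So
does an integral over a compact chain, being entire in $\lambda$. On the other hand, Euler's
constant, the Euler--Gompertz constant $\delta$ and $\Gamma(a)$ are the values at
$\lambda=1$ of
$$
-\lambda\int_0^\infty e^{-\lambda x}\log x\,dx=\gamma+\log\lambda,\qquad
\int_0^\infty\frac{e^{-\lambda x}}{1+x}\,dx,\qquad \Gamma(a)\lambda^{-a}.
$$
Their variations are
\begin{equation}\label{vars}
\var\gamma=2\pi i,\qquad\var\delta=-2\pi ie,\qquad
\var\Gamma(a)=(e^{-2\pi ia}-1)\Gamma(a).
\end{equation}

We say that an evaluation $I_n(1)=\sum_ib_{n,i}\,\xi_i(1)$ is \emph{formal} if also
$\var I_n=\sum_ib_{n,i}\var\xi_i$. Every evaluation obtained by the rules of calculus is
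formal. Indeed, linearity, algebraic changes of variables and Fubini's theorem are valid for
all $\lambda$ once $f$ is replaced by $\lambda f$. Integration by parts introduces the factor
$\lambda$, as in (\ref{rules}), which takes the same value at $1$ and at $e^{2\pi i}$. So each
step remains true at $\lambda=e^{2\pi i}$. In particular, (\ref{family}) gives a formal
evaluation. The exponential period conjecture \cite[\S4.3]{kz}, \cite{fj} predicts that all
relations between exponential periods over $\overline\Q$ follow from these rules. We do not
assume it.

\begin{corollary}\label{c1}
Let $I_n$ be admissible, with a formal evaluation $I_n(1)=p_n-\gamma q_n$. Here $q_n\in\Q$,
and $p_n$ is a rational number or, more generally, a linear form in constants of variation
zero. Then
\begin{equation}\label{key}
\rho_s(q_n)\le\rho_s^*(I)\qquad\text{for all }s\in\Q.
\end{equation}
In particular, suppose that $R>0$ and $D_n>0$ satisfy
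$$
\rho_s^*(I)\le R,\qquad D_nq_n\in\Z,\qquad
\limsup_{n\to\infty}\,(D_n\,n!^sR^n)^{1/n}<1.
$$
Then $q_n=0$ for all large $n$.
\end{corollary}

\begin{proof}
We have $2\pi i\,q_n=I_n(1)-I_n(e^{2\pi i})$, so (\ref{key}) follows from Theorem~\ref{t1}.
Under the further assumptions, the integers $D_nq_n$ tend to zero.
\end{proof}

Together with Lemma~\ref{l3}, this shows that Beukers' argument cannot be carried out for
$\gamma$. If the absolute value of the integrand is small enough to beat the denominators
exponentially, then $\gamma$ is absent from the linear form. Allowing logarithms or zeta values
in the form does not help.

By (\ref{vars}), the combination $e\gamma+\delta$ has variation zero and escapes the
obstruction. This is the combination behind Mahler's theorem \cite{ma} that $\gamma$ and
$\delta$ are not both algebraic.

\section{A lower bound for the error of approximation}

We use the following theorem on difference equations.

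\medskip
\noindent{\bf Theorem A} (\cite{bt}; see also \cite{im}).
{\it A homogeneous linear recurrence of order $r$ with polynomial coefficients has, for large
$n$, a basis of solutions $e_j(n)g_j(n)$, $1\le j\le r$, where
$$
e_j(n)=n!^{s_j}\beta_j^{\,n}\exp Q_j(n),\qquad s_j\in\Q,\quad\beta_j\in\C^*.
$$
Here $Q_j$ is a polynomial in $n^{1/\nu_j}$ of degree less than $\nu_j$, with $\nu_j\le r$.
Each $g_j$ has a complete asymptotic expansion in terms $n^{\alpha_j-k/\nu}(\log n)^l$, with
$\nu$ fixed, $k\ge0$ and $l$ bounded. The Casoratian of these formal solutions is nonzero.}

\begin{lemma}\label{l4}
Let $u_n$ be a solution of such a recurrence of order $r\ge2$, not eventually zero. Then there
are $s\in\Q$ and $R,C>0$ such that
$$
\exp(-Cn^{1-1/r})\le\frac{|u_n|}{n!^sR^n}\le\exp(Cn^{1-1/r}),
$$
where the upper bound holds for all large $n$ and the lower bound for infinitely many $n$.
\end{lemma}

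\begin{proof}
Write $u=\sum c_je_jg_j$. Among the $j$ with $c_j\ne0$, choose one for which
$(s_j,|\beta_j|)$ is lexicographically largest, and call this pair $(s,R)$. The upper bound is
then clear. The Casoratian of the basis, divided by $\prod_ke_k(n)$, has a nonzero asymptotic
expansion, so its modulus is at least a fixed power of $n$. Cramer's rule for $c_j$ now gives
$\max_{0\le i<r}|u_{n+i}|\ge n^{-C'}|e_j(n)|$ for large $n$. This implies the lower bound.
\end{proof}

Call an admissible sequence \emph{stable} if $\rho_s^*(I)=\rho_s(I_n(1))$ for all $s$. Thus
the smallness of $I_n(1)$ is not destroyed by inserting a power of $f$. This holds, for
instance, when each $I_n^{(j)}(1)$ is a combination of shifts of $I_n(1)$ with coefficients
rational in $n$.

\begin{theorem}\label{t2}
Let $\xi$ be $\gamma$, $\delta$, $\Gamma(a)$ with $a\in\Q\setminus\Z$, or any other constant of
nonzero variation. Let $p_n,q_n$ be rational solutions of a homogeneous linear recurrence of
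order $r\ge2$ with polynomial coefficients, with $q_n\ne0$ for large $n$. Suppose that
$p_n-\xi q_n$ is a formal evaluation of a stable admissible sequence. Then there is $C>0$ such
that
$$
\left|\frac{p_n}{q_n}-\xi\right|\ge\exp(-Cn^{1-1/r})
$$
for infinitely many $n$. In particular, the convergence is never geometric.
\end{theorem}

\begin{proof}
Since $\var I_n=-q_n\var\xi$, Theorem~\ref{t1} and stability give
$\rho_s(q_n)\le\rho_s(I_n(1))$ for all $s$. By Lemma~\ref{l4}, $\rho_s(q_n)>0$ for some $s$, so
$I_n(1)$ is not eventually zero. It satisfies the same recurrence. Let $(s,R)$ and $(s',R')$
be the pairs that Lemma~\ref{l4} attaches to $I_n(1)$ and $q_n$. From $\rho_s(q_n)\le R$ we
get either $s'<s$, or $s'=s$ and $R'\le R$. In both cases
$|q_n|\le n!^sR^n\exp(C_1n^{1-1/r})$ for large $n$. Dividing the lower bound for $|I_n(1)|$ by
this gives the result.
\end{proof}

\begin{corollary}\label{c2}
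The conclusion of Theorem~{\rm\ref{t2}} holds whenever $p_n-\xi q_n$ is a formal evaluation of
an integral of Beukers type in which $\varphi$ and $g$ are real and of constant sign on
$\Delta$. The number of variables is arbitrary.
\end{corollary}

\begin{proof}
Here $J_n=|I_n(1)|$, so the sequence is stable by Lemma~\ref{l3}.
\end{proof}

\begin{corollary}\label{c3}
For no choice of the parameters in Proposition~{\rm\ref{p2}} with $B\ne0$ is there a
$\theta<1$ such that $F_n^{(j)}(1)=O(\theta^n|q_n(1)|)$ for each $j\ge0$.
\end{corollary}

\begin{proof}
The numbers $q_n(1)$ are nonzero. As sums of a proper hypergeometric term, they satisfy a
recurrence with polynomial coefficients \cite{wz}. By Lemma~\ref{l4},
$0<\rho_s(q_n(1))<\infty$ for some $s$. But (\ref{key}) would give
$\rho_s(q_n(1))\le\theta\rho_s(q_n(1))$.
\end{proof}

For $r=3$, the exponent $2/3$ in Theorem~\ref{t2} is that of Rivoal's approximations. The
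sums of \cite{hp2} reach exponents arbitrarily close to $1$.

Removing either hypothesis from Theorem~\ref{t2} would prove the irrationality of $\gamma$.
Indeed, if $\gamma$ were a rational number $c$, we could take $q_n=1$ and $p_n=c+2^{-n}$. The
form $p_n-\gamma q_n$ would then be a formal evaluation of the unstable sequence
$p_n-\gamma-\log\lambda$. It would also be a non-formal evaluation of the stable sequence
$2^{-n}$.

\section{Continued fractions with polynomial elements}

Stieltjes' continued fraction for $\delta$ (see \cite{hp}) has polynomial elements because the
underlying Whittaker functions satisfy two contiguous relations of the form
\begin{equation}\label{cont}
I_{n+2}=\alpha_0I_n+\alpha_1I_{n+1},\qquad
\frac{dI_n}{d\lambda}=\beta_0I_n+\beta_1I_{n+1},
\end{equation}
with $\alpha_i,\beta_i\in\C(n,\lambda)$. We show that there is no such family for Euler's
constant. In this sense the inhomogeneous term in the recurrence for (\ref{hp}) cannot be
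avoided.

\begin{theorem}\label{t3}
Let $I_n=p_n(\lambda)-(\gamma+\log\lambda)q_n(\lambda)$ be admissible, where $p_n$ and
$q_n\ne0$ are Laurent polynomials. If {\rm(\ref{cont})} holds for large $n$, then the rational
functions $p_n/q_n$ have bounded degree. Consequently, they converge to $\gamma+\log\lambda$
for at most finitely many $\lambda>0$.
\end{theorem}

\begin{proof}
By (\ref{cont}), $I_n$, $I_n'$ and $I_n''$ are combinations of $I_n$ and $I_{n+1}$ over
$\C(n,\lambda)$. So for large $n$ there is a nontrivial relation
$A_2I_n''+A_1I_n'+A_0I_n=0$, with fixed $A_i\in\C[n,\lambda]$. One turn around the origin
changes $I_n$ by $-2\pi i\,q_n$. Hence $q_n$ satisfies every linear differential equation over
$\C(\lambda)$ that $I_n$ satisfies. Put $\kappa_n=p_n/q_n$. The Wronskian
$$
W_n=I_nq_n'-I_n'q_n=q_n^2\,(\lambda^{-1}-\kappa_n')
$$
is a nonzero Laurent polynomial. Therefore $A_2(n,\cdot)\ne0$ and $A_2W_n'+A_1W_n=0$, so
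$W_n$ has a bounded number of distinct zeros in $\C^*$.

Let $\mu$ be the order of the equation in Lemma~\ref{l2}(b). A nonzero combination of $I_n$
and $q_n$ vanishes to order less than $\mu$ at each point of $\mathbb L$. Hence each zero of
$W_n$ in $\C^*$ has multiplicity less than $2\mu$. Writing $w(\cdot)$ for the number of zeros
in $\C^*$ counted with multiplicity, we get $w(W_n)\le N$ with $N$ independent of $n$.

The expansions of $v_n=\lambda^{-1}-\kappa_n'$ at $0$ and at $\infty$ both contain the term
$\lambda^{-1}$. Thus $\ord_0v_n\le-1\le\deg v_n$, and
$$
0\le\deg v_n-\ord_0v_n=w(W_n)-2w(q_n).
$$
It follows that $w(q_n)\le N/2$, and that $\kappa_n$ has poles of order at most $N$ at $0$
and $\infty$. So $\kappa_n$ has degree at most $5N/2$.

Write $\kappa_n=a_n/b_n$ with polynomials of bounded degree whose joint coefficient vector has
norm $1$. Pass to a subsequence with limit $(a,b)\ne(0,0)$. At every point of convergence,
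$a(\lambda)=b(\lambda)(\gamma+\log\lambda)$. By Rolle's theorem, this equation has finitely
many positive roots.
\end{proof}

\section{Geometric approximations from arbitrary recurrences}

Finally, we drop all assumptions on the origin of the sequences. A sequence is
\emph{P-recursive} if it satisfies a nontrivial homogeneous linear recurrence with polynomial
coefficients. Such sequences are closed under sums, products and restriction to arithmetic
progressions.

Consider the transition matrices of the systems $Y'=A(z)Y$ with entries in $\overline\Q(z)$,
along paths that have algebraic endpoints and avoid the poles of $A$. Let $\K$ be the field
generated over $\overline\Q$ by their entries. These are regular holonomic constants
(see \cite{hk}). The next theorem is the analogue, for all P-recursive sequences, of a theorem
of Fischler and Rivoal \cite{fr} on coefficients of $G$-functions.

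\begin{theorem}\label{t4}
A real number $\xi$ belongs to $\K$ if and only if there are rational P-recursive sequences
$p_n,q_n$, with $q_n\ne0$ for large $n$, such that
$\limsup|p_n/q_n-\xi|^{1/n}<1$.
\end{theorem}

\begin{proof}
Suppose that $p_n,q_n$ exist. By Theorem~A and Lemma~\ref{l4}, $0<\rho_s(q_n)<\infty$ for some
$s=a/b$. Replace $p_n,q_n$ by $p_{bn+e}/n!^a$ and $q_{bn+e}/n!^a$ for a suitable $e$. Then
$Q=\sum q_nz^n$ has a finite positive radius of convergence, while $P-\xi Q$, where
$P=\sum p_nz^n$, has a larger one. Let $L\in\Q[z][d/dz]$ be a nonzero operator annihilating
$P$ and $Q$. The function $Q$ has a singular point $\alpha$ on its circle of convergence. It
is a singular point of $L$, hence algebraic.

Identify the solutions of $Ly=0$ with their initial vectors at an algebraic ordinary point of
the disc. For $\beta\in\{0,\alpha\}$, join this point inside the disc to an algebraic point near
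$\beta$, avoiding the singularities of $L$, and then go around a small circle centred at
$\beta$. Let $V_\beta$ be the space of solutions whose continuation along this path is
holomorphic at $\beta$. A solution $y$ lies in $V_\beta$ exactly when it has trivial monodromy
along the circle and
$$
\oint y(z)(z-\beta)^k\,dz=0\qquad\text{for all }k\ge0.
$$
For each $k\in\Z$, this integral is a linear form in the initial vector with coefficients in
$\K$, as we see by adjoining the equation $w'=(z-\beta)^ky$ to the system. So $V_0$ and
$V_\alpha$ are defined over $\K$.

Since $2\pi i\in\K$, the Taylor coefficients at $0$ are linear forms over $\K$ on $V_0$, and
they separate its points. The coefficients of $P$ and $Q$ are rational, so their initial
vectors have entries in $\K$. Now $Q\notin V_\alpha$ and $P-\xi Q\in V_\alpha$. Choose a linear
form $\ell$ over $\K$ that vanishes on $V_\alpha$ but not on $Q$. Then
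$\xi=\ell(P)/\ell(Q)\in\K$.

Conversely, let $\mathbf A$ be the set of complex numbers that are limits, at a geometric
rate, of quotients of P-recursive sequences with values in $\Q(i)$. It is a field. Replacing
$n$ by a multiple of $n$ makes the geometric rate as fast as we wish.

The field $\mathbf A$ contains every algebraic $\beta\notin\Q(i)$. Indeed, take $c\in\Q(i)$
closer to $\beta$ than to its other conjugates over $\Q(i)$, and let $t_n$ be the trace of
$(\beta-c)^{-n}$ to $\Q(i)$. Then $t_n/t_{n+1}\to\beta-c$ geometrically.

Every transition matrix is a product of transition matrices along short segments with algebraic
endpoints. An entry of such a factor is the limit, at a geometric rate, of the partial sums
$u_n$ of a Taylor series. These form a P-recursive sequence in a number field containing $i$.
All conjugates of $u_n$ are $O(C^n)$ for some $C\ge1$, since they are partial sums of Taylor
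series of the conjugate systems at ordinary points. Write $u_n=\sum_j\beta_ju_{n,j}$ in a basis
$\beta_j$ over $\Q(i)$. The $u_{n,j}$ are fixed linear combinations of the conjugates of $u_n$,
so they are P-recursive and $O(C^n)$. Replacing each $\beta_j$ by quotients that approximate it
within $O((2C)^{-n})$, we see that $\lim u_n\in\mathbf A$.

Thus $\K\subset\mathbf A$. For real $\xi$, we obtain rational sequences by replacing $p_n$ and
$q_n$ with $\operatorname{Re}(p_n\overline{q}_n)$ and $|q_n|^2$.
\end{proof}

The partial sums of the series for $e$ and for
$\gamma+\delta/e=\sum_{k\ge1}(-1)^{k-1}/(k\cdot k!)$ are P-recursive and converge faster than
geometrically. So both numbers lie in $\K$, and we obtain the following.

\begin{corollary}
Euler's constant has geometrically convergent P-recursive approximations if and only if the
Euler--Gompertz constant has them, and this happens exactly when $\gamma\in\K$.
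\end{corollary}

We expect that $\gamma\notin\K$. This would imply the transcendence of $\gamma$, and it remains
open.

\end{document}
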